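\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sylv}{Sylv}
\DeclareMathOperator{\sylv}{sylv}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
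\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Toric Sylvester forms without residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be the ideal of $n+1$ generic forms in the Cox ring of a projective toric variety of dimension $n$. Bus\'e and Checa proved a duality for some graded components of $I^{\sat}/I$ and showed that toric Sylvester forms give bases of such components. We give a short proof of both results. The duality is a composition of connecting homomorphisms, and applying it a second time, to a sequence of monomials, shows that it sends each Sylvester form to a single inverse monomial. Toric residues, Serre duality and spectral sequences are not used. The proof works over any field, and shows in addition that the Sylvester forms are exactly the dual basis of the monomials.
\end{abstract}

\section{Introduction}

Eliminating variables from homogeneous equations amounts to saturating the ideal they generate, and it is a classical problem to write down elements of this saturation, the \emph{inertia forms}. For the ideal $I$ of $n+1$ generic forms $F_0,\dots,F_n$ on $\mathbb{P}^n$, Jouanolou \cite[\S 3.10]{J} considered the determinants of the decompositions $F_i=\sum_j x_j^{\mu_j+1}F_{i,j}$. He proved that these \emph{Sylvester forms} are bases of the highest graded components of $I^{\sat}/I$, dual to the monomials $x^\mu$. This was extended to products of projective spaces by Bus\'e, Chardin and Nemati \cite{BCN}, and to toric varieties by Bus\'e and Checa \cite{BC}, who applied it to elimination matrices, resultants and residues. The purpose of this paper is to give a simpler proof of the two main theorems of \cite{BC}.

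To state them, let $\kk$ be any field and let $X_\Sigma$ be a complete (for instance projective) toric variety of dimension $n\geq 1$ whose fan has a smooth maximal cone $\sigma$. Its Cox ring $R=\kk[x_1,\dots,x_n,z_1,\dots,z_r]$ is graded by $\Cl(X_\Sigma)$, and the $x_k$ are the variables of the rays of $\sigma$. We write $x^\mu$ for the monomial in all $n+r$ variables with exponent $\mu$. Given nef Cartier classes $\alpha_0,\dots,\alpha_n$ with polytopes $\Delta_0,\dots,\Delta_n$, the generic forms of these degrees are
\[
F_i=\sum_{x^\lambda\in R_{\alpha_i}}c_{i,\lambda}x^\lambda\in C=A\otimes_\kk R,\qquad i=0,\dots,n,
\]
where $A$ is the polynomial ring over $\kk$ in the $c_{i,\lambda}$. We set $I=(F_0,\dots,F_n)$ and $I^{\sat}=(I:\bb^\infty)$, where $\bb$ is the irrelevant ideal. As in \cite{BC}, $K_X$ denotes the \emph{anticanonical} class, that is, the degree of $x^{\one}=x_1\cdots x_nz_1\cdots z_r$, and $\delta=\sum_i\alpha_i-K_X$.

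The first result is the duality of \cite[Theorem 3.1]{BC}; see Theorem \ref{thm:duality}. It involves two regions $\Gamma_0,\Gamma_1\subset\Cl(X_\Sigma)$, whose definition is recalled in Notation \ref{not:gamma}.

\begin{theorem*}
For every $\nu\in\Cl(X_\Sigma)$ such that $\delta-\nu\notin\Gamma_0\cup\Gamma_1$,
\[(I^{\sat}/I)_{\delta-\nu}\simeq\Hom_A((C/I)_\nu,A).\]
\end{theorem*}

The degrees of $z_1,\dots,z_r$ are a basis of $\Cl(X_\Sigma)$. Suppose that the coordinates of $\nu$ and of the $\alpha_i$ in this basis satisfy
\begin{equation}\label{eq:nu}
0\leq\nu_j<\min_i\alpha_{i,j},\qquad j=1,\dots,r.
\end{equation}
If $X_\Sigma$ is $\sigma$-positive (see Section \ref{sec:prelim}), then each monomial $x^\mu\in R_\nu$ has a toric Sylvester form $\Sylv_\mu$, with class $\sylv_\mu$ modulo $I$ (see Definition \ref{def:sylv}). The second result contains \cite[Theorems 4.1 and 4.2]{BC}; see Theorem \ref{thm:basis}.

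\begin{theorem*}
Assume that $X_\Sigma$ is $\sigma$-positive, that the $\Delta_i$ are $n$-dimensional and that $\nu$ satisfies \eqref{eq:nu}. Then $\sylv_0$ is an $A$-basis of $(I^{\sat}/I)_\delta$, and for $x^\mu,x^{\mu'}\in R_\nu$,
\[
x^{\mu'}\sylv_\mu=\begin{cases}\sylv_0&\text{if }\mu=\mu',\\0&\text{if }\mu\neq\mu'.\end{cases}
\]
If moreover $\delta-\nu\notin\Gamma_1$, the classes $\sylv_\mu$ are independent of all choices and form an $A$-basis of $(I^{\sat}/I)_{\delta-\nu}$.
\end{theorem*}

This is slightly stronger than the statement in \cite{BC}, where $\kk$ is a subfield of $\mathbb{C}$, the vanishing is obtained when $\mu$ precedes $\mu'$ lexicographically, and the basis property also requires $\delta-\nu\notin\Gamma_0$.

In \cite{BC}, the duality comes from two spectral sequences and Serre duality, and the Sylvester forms are then treated by separate arguments. That $\sylv_0$ is nonzero and well defined is taken from the theory of toric residues of Cattani, Cox and Dickenstein \cite[\S\S 1--2]{CCD}, which rests on the global transformation law and on the behavior of the trace map under birational and finite morphisms. That it is a generator is shown by a degree count in the coefficients, which needs a saturation result for subsystems and the Batyrev--Borisov theorem. The case $\nu\neq0$ is reached by inverting a triangular matrix.

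Our observation is that the duality already does all of this, if it is stated for an arbitrary sequence and in a functorial way (Proposition \ref{prop:theta}). We apply it to the $F_i$ and also to the monomials
\begin{equation}\label{eq:y}
y^\mu=(y^\mu_0,\dots,y^\mu_n)=\big(z_1^{\mu_{n+1}+1}\cdots z_r^{\mu_{n+r}+1},\ x_1^{\mu_1+1},\ \dots,\ x_n^{\mu_n+1}\big).
\end{equation}
By functoriality, $\sylv_\mu$ has the same image as $1\in C/(y^\mu)$. For monomials the duality respects the $\ZZ^{n+r}$-grading, so this image has to be a unit times $x^{-\mu-\one}$. The second theorem can be read off from this formula. Besides the definitions of toric geometry and the basic properties of Koszul and \v{C}ech complexes, we only use two standard facts from topology, stated in Section \ref{sec:prelim}.

Several ingredients have earlier sources. The reduction to the monomials $y^0$ is the strategy of \cite[\S 2]{CCD} for computing a residue, and residues of more general monomial systems were computed by Soprounov \cite{S}. The functoriality we use is an algebraic counterpart of the transformation law, and it comes from the comparison of Koszul complexes familiar from Wiebe's lemma \cite{W}. Cox and Dickenstein \cite{CD} used the Koszul complex and vanishing theorems to study the degree $\delta$ for systems over $\mathbb{C}$ without common zeros.

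Section \ref{sec:prelim} contains the notation, the decomposition of the $F_i$ and what we need about the local cohomology of $C$. The duality is proved in Section \ref{sec:duality}, and Sylvester forms are treated in Section \ref{sec:sylv}.

\section{Preliminaries on toric geometry}\label{sec:prelim}

Our reference for toric varieties is \cite{CLS}.

\paragraph{The Cox ring and its two gradings.}
Let $M$ and $N$ be dual lattices of rank $n$, with $\Sigma$ a complete fan in $N_\RR$. Let $u_1,\dots,u_{n+r}$ be the primitive generators of the rays, ordered as the variables. The irrelevant ideal $\bb$ is generated by the monomials $\tilde x^\tau$, $\tau\in\Sigma(n)$, where $\tilde x^\tau$ is the product of the variables whose ray is not in $\tau$.

The ring $C$ has a \emph{fine grading} by $\ZZ^{n+r}$, in which $A$ has degree $0$ and $x^a$ has degree $a$. It induces the grading by $\Cl(X_\Sigma)=\ZZ^{n+r}/M$, where $m\in M$ is identified with $(\langle u_l,m\rangle)_l$. As $\Sigma$ is complete, each $R_\nu$ is finite dimensional and $R_0=\kk$. In particular, two distinct monomials of the same class never divide each other.

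\paragraph{Nef classes.}
A nef Cartier class $\beta$ is given by a lattice polytope $\Delta\subset M_\RR$ such that, for each $\tau\in\Sigma(n)$, all the linear forms $u\in\tau$ attain their minimum on $\Delta$ at a common vertex $m_\tau$; see \cite[\S\S 6.1, 6.3]{CLS}. Sums of classes correspond to Minkowski sums. The Laurent monomials of degree $\beta$ are those with exponent $(\psi_m(u_l))_l$ for some $m\in M$, where
\begin{equation}\label{eq:psi}
\psi_m(u)=\max_{q\in\Delta}\,\langle u,m-q\rangle .
\end{equation}
The function $\psi_m$ is convex, and it is linear on each cone of $\Sigma$. Moreover $\psi_{m_\tau}$ is nonnegative and vanishes on $\tau$, so $R_\beta$ contains a monomial which is invertible in $R_{\tilde x^\tau}$.

\paragraph{A decomposition property.}
Since $\sigma$ is smooth, we can write $-u_{n+j}=\sum_{k=1}^n\mathcal{P}_{j,k}u_k$ with integers $\mathcal{P}_{j,k}$. Then $\Cl(X_\Sigma)\simeq\ZZ^r$, and the $j$-th coordinate of the class of $x^a$ is $a_{n+j}+\sum_k\mathcal{P}_{j,k}a_k$. Following \cite{BC}, we say that $X_\Sigma$ is \emph{$\sigma$-positive} if all the $\mathcal{P}_{j,k}$ are nonnegative. The next lemma is \cite[Theorem 2.1(ii)]{BC}, whose proof we repeat in short form.

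\begin{lemma}\label{lem:decomp}
If $X_\Sigma$ is $\sigma$-positive, $\nu$ satisfies \eqref{eq:nu} and $x^\mu\in R_\nu$, then each $F_i$ lies in the ideal $(y^\mu)$.
\end{lemma}

\begin{proof}
If $x^\lambda\in R_{\alpha_i}$ is divisible by none of $y_1^\mu,\dots,y_n^\mu$, then $\lambda_k\leq\mu_k$ for $k\leq n$. Hence, for all $j$,
\[
\lambda_{n+j}=\alpha_{i,j}-\sum_k\mathcal{P}_{j,k}\lambda_k>\nu_j-\sum_k\mathcal{P}_{j,k}\mu_k=\mu_{n+j},
\]
so $y_0^\mu$ divides $x^\lambda$.
\end{proof}

\paragraph{Local cohomology.}
Consider the $C$-module of inverse polynomials
\[E=\bigoplus_{\mu\in\mathbb{N}^{n+r}}A\,x^{-\mu-\one},\]
in which monomials are multiplied as usual and the result is zero if one of its exponents is nonnegative. Since distinct monomials $x^\mu,x^{\mu'}\in R_\nu$ do not divide each other, we have in $E$
\begin{equation}\label{eq:pairing}
x^{\mu'}\cdot x^{-\mu-\one}=\begin{cases}x^{-\one}&\text{if }\mu=\mu',\\0&\text{if }\mu\neq\mu'.\end{cases}
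\end{equation}
Thus, for every class $\nu$, multiplication identifies $E_{-\nu-K_X}$ with $\Hom_A(C_\nu,A)$.

We will use the following two facts on cohomology with constant coefficients $A$. First, if $W\subset\RR^n$ is covered by finitely many convex subsets that are closed in $W$, then $W$ has the same cohomology as the nerve of the cover; this is a case of Leray's theorem \cite[II.5.2]{G}. Second, a nonempty proper open subset of the sphere $\mathbb{S}^{n-1}$ has $\widetilde H^{n-1}=0$.

The description of the \v{C}ech complex below is the one in \cite[\S 1]{EMS}, and the use of convexity goes back to Demazure (see \cite[\S\S 9.1, 9.2]{CLS}). Part (i) is a form of toric Serre duality and part (iii) is the toric Kawamata--Viehweg vanishing \cite{M}. We prove the three parts directly.

\begin{lemma}\label{lem:cohomology}
For $a\in\ZZ^{n+r}$, let $S$ be the set of rays whose coordinate in $a$ is negative.
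\begin{itemize}
\item[(i)] $H^{n+1}_\bb(C)\simeq E$ as finely graded $C$-modules.
\item[(ii)] If $S$ or its complement consists of rays of $\sigma$, then $H^p_\bb(C)_a=0$ for $p\leq n$.
\item[(iii)] If $\beta$ is nef Cartier with an $n$-dimensional polytope, then $H^p_\bb(C)_{\beta-K_X}=0$ for $p\leq n$.
\end{itemize}
\end{lemma}

\begin{proof}
The \v{C}ech complex on the $\tilde x^\tau$ has one summand for each subset $T\subset\Sigma(n)$, placed in position $|T|$. In fine degree $a$, this summand is $0$ if some ray of $S$ belongs to all the cones of $T$, and it is $Ax^a$ otherwise. If $S=\emptyset$ we get the augmented cochain complex of a simplex, which is exact. So assume $S\neq\emptyset$. The sets $T$ with a zero summand form a subcomplex $L$ of this simplex, and the exact sequence of the pair gives $H^p_\bb(C)_a\simeq\widetilde H^{p-2}(L)$.

Call $W\subset N_\RR$ a \emph{model} if, for each cone $\gamma\in\Sigma$, the set $W\cap\gamma$ is convex, and is nonempty exactly when $\gamma$ has a ray in $S$. In that case $L$ is the nerve of the cover of $W$ by the sets $W\cap\tau$, $\tau\in\Sigma(n)$, so
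\[H^p_\bb(C)_a\simeq\widetilde H^{p-2}(W).\]
The complement $W_S$ of the union of the cones with no ray in $S$ is a model, because a cone remains convex when some of its faces are removed.

(i) The set $W_S$ retracts radially onto an open subset of $\mathbb{S}^{n-1}$, which is the whole sphere only if $S=\Sigma(1)$. So $H^{n+1}_\bb(C)_a$ is $A$ if all coordinates of $a$ are negative, and $0$ otherwise. Between two degrees with all coordinates negative, multiplication by a monomial identifies the \v{C}ech complexes. This gives the module structure of $E$.

(ii) If $S$ consists of rays of $\sigma$, then $L$ is a cone with apex $\sigma$. If $S=\Sigma(1)$, then $W_S$ retracts onto $\mathbb{S}^{n-1}$. In the remaining case, the rays outside $S$ span a nonzero face $\gamma$ of $\sigma$, and $W_S=N_\RR\setminus\gamma$ is star-shaped with respect to $-u$, for any nonzero $u\in\gamma$.

(iii) If $a$ has class $\beta-K_X$, then $a_l=\psi(u_l)-1$ for a function $\psi=\psi_m$ as in \eqref{eq:psi}, so $S$ is the set of rays on which $\psi\leq0$. As the polytope is $n$-dimensional, $\psi(u)+\psi(-u)>0$ for $u\neq0$. Hence the convex cone $\{\psi\leq0\}$ contains no line, and $W=\{\psi\leq0\}\setminus\{0\}$ is convex. It is a model because $\psi$ is linear on each cone, and it has no reduced cohomology.
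\end{proof}

\section{A duality theorem}\label{sec:duality}

In this section $C$ carries either one of its two gradings, and $G=(G_0,\dots,G_n)$ is a sequence of homogeneous elements of degrees $d_0,\dots,d_n$. We set $d=\sum_id_i$, and $d_J=\sum_{i\in J}d_i$ for $J\subset\{0,\dots,n\}$. Viewing $G$ as a column vector in $C^{n+1}$, we write its Koszul complex as
\[
K_p(G)={\textstyle\bigwedge^{n+1-p}}\,C^{n+1}=\bigoplus_{|J|=p}C(-d_J),\qquad\text{with differential } w\mapsto G\wedge w.
\]
Here the summand $C(-d_J)$ is generated by the product of the basis vectors $e_i$ with $i\notin J$. We call $G$ \emph{admissible} if the homology modules $H_p(G)$ are $\bb$-torsion for all $p\geq1$.

\begin{notation}\label{not:gamma}
Writing $\Supp$ for the set of degrees in which a graded module is nonzero, we set
\[
\Gamma_0(G)=\bigcup_{p=1}^n\Supp H^p_\bb(K_{p-1}(G)),\qquad\Gamma_1(G)=\bigcup_{p=0}^n\Supp H^p_\bb(K_p(G)).
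\]
A degree $\eta$ avoids both sets as soon as
\begin{equation}\label{eq:criterion}
H^p_\bb(C)_{\eta-d_J}=0\quad\text{for all }p\leq n\text{ and all }J\subsetneq\{0,\dots,n\}.
\end{equation}
The regions $\Gamma_0$ and $\Gamma_1$ of \cite{BC} are those of the generic sequence $F=(F_0,\dots,F_n)$.
\end{notation}

\begin{proposition}\label{prop:theta}
Each admissible sequence $G$ has a $C$-linear map of degree $-d$,
\[\theta_G:H^0_\bb(C/(G))\longrightarrow(0:_E(G)),\]
which does not depend on the grading and has the following properties.
\begin{itemize}
\item[(i)] On the component of degree $\eta$, it is injective if $\eta\notin\Gamma_1(G)$ and surjective if $\eta\notin\Gamma_0(G)$.
\item[(ii)] If $G'=\Phi\,G$ is also admissible, where $\Phi$ is a square matrix over $C$, then multiplication by $\det\Phi$ induces a map $C/(G)\to C/(G')$, and $\theta_{G'}(\det\Phi\cdot P)=\theta_G(P)$ for all $P\in H^0_\bb(C/(G))$.
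\end{itemize}
\end{proposition}

\begin{proof}
Let $Q_p$ be the cokernel of $K_{p+1}\to K_p$, so that $Q_0=C/(G)$ and $Q_{n+1}=K_{n+1}=C(-d)$. The differential induces a map $Q_{p+1}\to K_p$ with cokernel $Q_p$. Its kernel $H_{p+1}(G)$ is $\bb$-torsion, so $Q_{p+1}$ and its image have the same $H^i_\bb$ for $i\geq1$. For $0\leq p\leq n$ we therefore have exact sequences
\[
H^p_\bb(K_p)\longrightarrow H^p_\bb(Q_p)\xrightarrow{\ \partial_p\ }H^{p+1}_\bb(Q_{p+1})\longrightarrow H^{p+1}_\bb(K_p).
\]
For $p=n$, Lemma \ref{lem:cohomology}(i) identifies the last arrow with $E\to E^{n+1}$, $\xi\mapsto(G_i\xi)_i$, so the image of $\partial_n$ is $(0:_E(G))$. Set $\theta_G=\partial_n\circ\dots\circ\partial_0$. In degree $\eta$, the maps $\partial_0,\dots,\partial_n$ are injective if $\eta\notin\Gamma_1(G)$, and $\partial_0,\dots,\partial_{n-1}$ are surjective if $\eta\notin\Gamma_0(G)$. This proves (i).

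The exterior powers of $\Phi$ form a morphism of complexes $K_\bullet(G)\to K_\bullet(G')$, which is $\det\Phi$ on $K_0$ and the identity on $K_{n+1}$. So (ii) is the naturality of connecting homomorphisms.
\end{proof}

\begin{theorem}\label{thm:duality}
The generic sequence $F$ is admissible, and for every class $\nu$ such that $\delta-\nu\notin\Gamma_0\cup\Gamma_1$ the map $\theta_F$ induces an isomorphism
\[(I^{\sat}/I)_{\delta-\nu}\simeq\Hom_A((C/I)_\nu,A).\]
\end{theorem}

\begin{proof}
Let $\tau\in\Sigma(n)$. Each $F_i$ contains a monomial which is invertible in $R_{\tilde x^\tau}$. Replacing the coefficient of this monomial by $F_i$, for all $i$, is a change of variables in the polynomial ring $C_{\tilde x^\tau}=R_{\tilde x^\tau}[c_{i,\lambda}]$. By this classical argument (compare \cite[Lemma 3.2]{BC}), $F$ is a regular sequence in every $C_{\tilde x^\tau}$, hence admissible.

By Proposition \ref{prop:theta}(i), $\theta_F$ identifies $(I^{\sat}/I)_{\delta-\nu}=H^0_\bb(C/I)_{\delta-\nu}$ with the set of elements of $E_{-\nu-K_X}=\Hom_A(C_\nu,A)$ that are killed by all the $F_i$. Multiplication by $F_i$ on this module is the transpose of $F_i:C_{\nu-\alpha_i}\to C_\nu$, so these elements are the linear forms vanishing on $I_\nu$.
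\end{proof}

\begin{remark}\label{rem:big}
If each $\alpha_i-\nu$ is nef Cartier with an $n$-dimensional polytope, then $\delta-\nu\notin\Gamma_0\cup\Gamma_1$. Indeed, \eqref{eq:criterion} is then Lemma \ref{lem:cohomology}(iii) for $\beta=\sum_{i\notin J}\alpha_i-\nu$. This applies to $\nu=0$ when the $\Delta_i$ are $n$-dimensional. It also applies when $-\nu$ is ample, so $\Gamma_0\cup\Gamma_1$ is a proper subset of $\Cl(X_\Sigma)$ if $X_\Sigma$ is projective.
\end{remark}

\section{Toric Sylvester forms}\label{sec:sylv}

From now on $X_\Sigma$ is $\sigma$-positive and $\nu$ satisfies \eqref{eq:nu}. Then the class $0$ satisfies \eqref{eq:nu} as well, so what follows also applies to $\mu=0$.

\begin{definition}[\cite{BC}]\label{def:sylv}
Let $x^\mu\in R_\nu$. By Lemma \ref{lem:decomp}, we can choose a decomposition
\begin{equation}\label{eq:decomp}
F_i=\sum_{j=0}^nF^\mu_{i,j}\,y_j^\mu,\qquad i=0,\dots,n,
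\end{equation}
with $F^\mu_{i,j}$ homogeneous of degree $\alpha_i-\deg y_j^\mu$. The \emph{toric Sylvester form} is $\Sylv_\mu=\det(F^\mu_{i,j})$, and $\sylv_\mu$ is its class modulo $I$. Its degree is $\delta-\nu$, since $y_0^\mu\cdots y_n^\mu=x^{\mu+\one}$.
\end{definition}

We compute its image under $\theta_F$ by applying Proposition \ref{prop:theta} to the monomials \eqref{eq:y}.

\begin{proposition}\label{prop:key}
The form $\Sylv_\mu$ belongs to $I^{\sat}$, and
\[\theta_F(\sylv_\mu)=\varepsilon\,x^{-\mu-\one}\]
for a constant $\varepsilon\in\kk^\times$ which is independent of $\nu$, of $\mu$ and of the decomposition \eqref{eq:decomp}.
\end{proposition}

\begin{proof}
Write $y=y^\mu$. We have $\tilde x^\sigma=z_1\cdots z_r$, and every other $\tilde x^\tau$ is divisible by some $x_k$. So $(y)$ contains a power of $\bb$. As $(y)$ kills its own Koszul homology, $y$ is admissible and $H^0_\bb(C/(y))=C/(y)$. By Proposition \ref{prop:theta}(ii) applied to \eqref{eq:decomp}, the class $\sylv_\mu$ is $\bb$-torsion and
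\[\theta_F(\sylv_\mu)=\theta_y(1).\]

The sequence $y$ is homogeneous for the fine grading. The variables of a product $\prod_{j\in J}y_j$ are all among $x_1,\dots,x_n$ if $0\notin J$, and they include all of $z_1,\dots,z_r$ if $0\in J$. Hence Lemma \ref{lem:cohomology}(ii) gives \eqref{eq:criterion} for $G=y$ and $\eta=0$, and $\theta_y$ is bijective in fine degree $0$. In this degree its source is $A\cdot1$, and its target is $A\,x^{-\mu-\one}$ because each $y_j$ kills $x^{-\mu-\one}$. So $\theta_y(1)=\varepsilon_\mu x^{-\mu-\one}$, where $\varepsilon_\mu\in A^\times=\kk^\times$ depends only on $\mu$.

Finally, multiplying the $j$-th column of $(F^\mu_{i,j})$ by the monomial $y_j^\mu/y_j^0$, for all $j$, gives a decomposition \eqref{eq:decomp} for the exponent $0$, with determinant $x^\mu\Sylv_\mu$. Therefore $\varepsilon_0x^{-\one}=\theta_F(x^\mu\sylv_\mu)=\varepsilon_\mu x^{-\one}$.
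\end{proof}

\begin{theorem}\label{thm:basis}
Assume that $X_\Sigma$ is $\sigma$-positive and that $\nu$ satisfies \eqref{eq:nu}.
\begin{itemize}
\item[(i)] The classes $\sylv_\mu$, $x^\mu\in R_\nu$, are $A$-linearly independent elements of $(I^{\sat}/I)_{\delta-\nu}$.
\item[(ii)] If $\delta-\nu\notin\Gamma_1$, they form an $A$-basis of this module and do not depend on the decompositions \eqref{eq:decomp}.
\item[(iii)] If the $\Delta_i$ are $n$-dimensional, then $\sylv_0$ does not depend on the decomposition and is an $A$-basis of $(I^{\sat}/I)_\delta$. Moreover, for $x^\mu,x^{\mu'}\in R_\nu$, the product $x^{\mu'}\sylv_\mu$ is $\sylv_0$ if $\mu=\mu'$ and $0$ otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:key}, the map $\theta_F:(I^{\sat}/I)_{\delta-\nu}\to E_{-\nu-K_X}$ sends the $\sylv_\mu$ to an $A$-basis which does not depend on the decompositions. This gives (i). It also gives (ii), since this map is injective when $\delta-\nu\notin\Gamma_1$.

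If the $\Delta_i$ are $n$-dimensional, then $\delta\notin\Gamma_1$ by Remark \ref{rem:big}. So (ii) applies to $\sylv_0$, and equalities in $(I^{\sat}/I)_\delta$ can be checked after applying $\theta_F$. The last assertion then becomes \eqref{eq:pairing} multiplied by $\varepsilon$.
\end{proof}

Part (iii) says that the triangular matrix $\mathcal{D}$ of \cite[\S 4]{BC}, defined by $x^{\mu'}\sylv_\mu=\mathcal{D}_{\mu,\mu'}\sylv_0$, is always the identity. An off-diagonal entry of $\mathcal{D}$ is stated to be nonzero in \cite[Example 7.1]{BC}. The theorems of \cite{BC} do not depend on that statement, and we end by checking by hand that the entry vanishes.

\begin{example}
On the Hirzebruch surface $\mathcal{H}_1$, the variables $x_1,x_2,z_1,z_2$ have degrees $(1,0)$, $(1,1)$, $(1,0)$, $(0,1)$. Take $\alpha_0=\alpha_1=\alpha_2=(2,1)$ and $\nu=(1,0)$, so that $R_\nu$ has basis $z_1,x_1$. With column vectors of coefficients $c_0,\dots,c_4\in A^3$, a decomposition for $x^\mu=x_1$ is
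\[
F=z_1z_2\,U+x_1^2\,(z_2c_2)+x_2\,V,\qquad U=z_1c_0+x_1c_1,\quad V=z_1c_3+x_1c_4.
\]
The entry in question is the one for $x^{\mu'}=z_1$, and
\[
z_1\Sylv_\mu=z_1\det(U,\,z_2c_2,\,V)=\det(z_1z_2U,\,c_2,\,V)=\det(F,\,c_2,\,V)\in I .
\]
\end{example}

\end{document}
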